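\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cl}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ud}{\overline{d}}
\def\eps{\varepsilon}

\title{The density spectrum of a random sum-free set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cameron introduced a random sum-free set $S$ of positive integers and asked whether the distribution of its density is discrete above $1/6$. We prove that it is: almost surely, either $S$ has upper density at most $1/6$, or its density exists and equals $(k+1)/(6k+4)$ for some integer $k\ge0$. We also show that, up to a null event, the second case occurs precisely when $S\subseteq\{x:\|\alpha x\|>1/3\}$ for some real $\alpha$, and that $\alpha$ is then rational. The proof combines containers and link graphs, in the manner of Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST}, with a theorem of \L uczak and Schoen~\cite{LS} on infinite sum-free sets.
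\end{abstract}

\section{Introduction}
A subset $A$ of an abelian group is \emph{sum-free} if it is disjoint from $A+A:=\{x+y:x,y\in A\}$. In 1985 Cameron~\cite{C1} introduced the following model of a typical sum-free set of positive integers. Let $Y\subseteq\N$ contain each positive integer independently with probability $1/2$. Examine $x=1,2,3,\dots$ in turn, and place $x$ in $S$ if $x\in Y$ and $x$ is not a sum of two (possibly equal) elements already in $S$. We call $S$ the \emph{random sum-free set}.

The density of $S$ obeys no zero--one law. Cameron~\cite{C1} showed that $S$ consists of odd numbers with probability about $0.218$, and its density is then almost surely $1/4$. More generally, call a sum-free set $D\subseteq\Z_q$ \emph{complete} if $D+D=\Z_q\setminus D$. Cameron~\cite{C2} proved that, for every such $D$, there is a positive probability that $S$ lies in the residue classes of $D$ and has density $|D|/(2q)$. Calkin~\cite{Cal} extended the criterion for positive probability beyond periodic sets. Calkin and Cameron~\cite{CC} found events of another kind: for instance, with positive probability $2$ is the only even element of $S$. More recently, Haviv and Levy~\cite{HL} answered a question of Cameron by proving that the ratios $|D|/q$ of complete sum-free sets are dense in $[0,1/3]$. So the atoms in the distribution of the density are dense in $[0,1/6]$.

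Larger densities arise from the sum-free sets
$$T_\alpha:=\{x\in\N:\|\alpha x\|>1/3\},$$
where $\|\cdot\|$ is the distance to the nearest integer. Let $\cQ$ be the set of reduced fractions $a/q\in(0,1)$ with $q\equiv2\pmod3$. If $a/q\in\cQ$ and $q=3k+2$, then $x\in T_{a/q}$ precisely when the residue of $ax$ lies in
$$I_k:=\{k+1,\dots,2k+1\}\subseteq\Z_{3k+2}.$$
The set $I_k$ is complete, and it gives an atom at $(k+1)/(6k+4)$. These values $1/4,\,1/5,\,3/16,\,2/11,\dots$ decrease to $1/6$.

The results above show that certain densities occur, but do not exclude others. Cameron, guided by simulations, has asked whether the spectrum of densities is discrete above $1/6$ (see~\cite{C2,C3} for his discussion of the model and its density). We answer this question. The existence of the density in this range is part of the conclusion.

\begin{theorem}\label{thm-main}
Almost surely, one of the following holds.

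(i) The upper density of $S$ is at most $1/6$.

(ii) $S=Y\cap T_{a/q}$ for some $a/q\in\cQ$, and $S$ has density $\frac{k+1}{6k+4}$, where $q=3k+2$.
\end{theorem}

The proof adapts the strategy that Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST} used to count maximal sum-free sets (see Section~\ref{sec-pre} for an outline). Combined with the theorems of Cameron and of Haviv and Levy just quoted, Theorem~\ref{thm-main} determines the spectrum as a closed set. In particular, the constant $1/6$ is best possible.

\begin{cor}
The support of the distribution of the upper density of $S$ is
$$\left[0,\frac16\right]\cup\left\{\frac{k+1}{6k+4}:k=0,1,2,\dots\right\}.$$
\end{cor}

Next we turn to irrational $\alpha$. Calkin and Erd\H{o}s~\cite{CE} showed that infinitely many positive integers then lie outside $T_\alpha\cup(T_\alpha+T_\alpha)$, so $\PP(S\subseteq T_\alpha)=0$. As there are uncountably many $\alpha$, these events might still have positive probability when taken together. We prove that they do not.

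\begin{theorem}\label{thm-irr}
Almost surely, every $\alpha\in[0,1)$ with $S\subseteq T_\alpha$ belongs to $\cQ$.
\end{theorem}

Thus, up to a null event, $S$ has upper density greater than $1/6$ if and only if $S\subseteq T_\alpha$ for some real $\alpha$. We do not resolve Cameron's questions about smaller densities.

\begin{question}
Does $S$ almost surely have a density? If so, is it almost surely positive, and does its distribution have a non-atomic part in $[0,1/6]$?
\end{question}

\vspace{2mm}
\noindent\textbf{Notation:} We write $\N:=\{1,2,\dots\}$, $[n]:=\{1,\dots,n\}$ and $e(\theta):=e^{2\pi i\theta}$. The \emph{upper density} of $A\subseteq\N$ is $\ud(A):=\limsup_n|A\cap[n]|/n$. When the limit exists it is the \emph{density} $d(A)$. A subset of $\N$ is \emph{periodic} if it is a union of residue classes to some modulus. In a graph $G$, $N(Q)$ is the set of vertices with a neighbour in $Q$, $G[B]$ is the subgraph induced on $B$, and $\Delta(G)$ is the maximum degree.

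\section{Overview of the proof and preliminary results}\label{sec-pre}
\subsection{Proof overview}
The idea of~\cite{BLST} is to place a sum-free set in one of few containers, to make the container sum-free by setting aside a few exceptional elements, and to apply a structure theorem to what remains. The effect of the exceptional elements is then read off from their link graph.

We follow this plan in Section~\ref{sec-main}. The random set $Y$ occupies only about half of any set from a small, fixed family. So if $S$ has density above $1/6$ in $[n]$, its container has density above $1/3$. Sum-free subsets of $[n]$ of that size need not be close to periodic, as the upper half of $[n]$ shows. We therefore need a single container that serves for all $n$. We obtain it from the correlations of containers in the link graph of the small elements of $S$. It is then governed by the following theorem of \L uczak and Schoen.

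\begin{theorem}[\cite{LS}]\label{thm-ls}
Every sum-free set $U\subseteq\N$ with $\ud(U)>1/3$ is contained in a periodic sum-free set.
\end{theorem}

To identify the periodic set we use results of Kneser~\cite{Kn} and Kemperman~\cite[Theorem 2.1]{Ke}. A subset of an abelian group is \emph{quasi-periodic} if, for some subgroup $H\ne\{0\}$, it consists of a non-empty union of $H$-cosets together with a subset of one further $H$-coset.

\begin{theorem}\label{thm-kk}
Let $D$ be a non-empty subset of a finite abelian group.

(i) {\rm(Kneser)} If $D+D$ has trivial stabiliser, then $|D+D|\ge2|D|-1$.

(ii) {\rm(Kemperman)} If $|D|\ge2$ and $|D+D|\le2|D|-1$, then $D+D$ is an arithmetic progression or is quasi-periodic.
\end{theorem}

These theorems have the following consequence, which we prove for completeness.

\begin{lemma}\label{lem-structure}
If $U\subseteq\N$ is sum-free and $\ud(U)>1/3$, then $U\subseteq T_{a/q}$ for some $a/q\in\cQ$.
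\end{lemma}
\begin{proof}
By Theorem~\ref{thm-ls}, $U$ lies in the residue classes of a sum-free set $D\subseteq\Z_q$ for some $q$. Choose $q$ minimal, and note that $|D|>q/3$. If $H$ stabilises $D+D$, then the image of $D$ in the cyclic group $\Z_q/H$ is sum-free. So $D+D$ has trivial stabiliser, and Theorem~\ref{thm-kk}(i) gives
$$3|D|-1\le|D|+|D+D|\le q<3|D|.$$
Hence $q=3k+2$, $|D|=k+1$ and $D+D=\Z_q\setminus D$ for some $k\ge0$. If $k=0$, then $U\subseteq T_{1/2}$. So assume that $k\ge1$.

Suppose that $D+D$ is quasi-periodic with respect to $H$. As its stabiliser is trivial, exactly one coset $c+H$ is partly filled by $D+D$. Taking complements, $D=D_0\cup D_1$, where $\emptyset\ne D_0\subseteq c+H$ and $D_1$ is a union of $H$-cosets. Since $D_1+D$ is a union of $H$-cosets, the partly filled coset meets $D_0+D_0$. Thus $c\in H$. Now $D_0+D_1\subseteq D_1$, so $D_1=\emptyset$. It follows that $D+D$ is a proper subset of $H$, contradicting the fact that it contains a full coset.

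By Theorem~\ref{thm-kk}(ii), $D+D$ is therefore a progression. It has $2k+1>q/2$ terms, so its difference is a unit. Hence there is a unit $a$ such that $a(D+D)$, and so also its complement $aD$, is an interval. Write $aD=\{t,\dots,t+k\}$. Its sumset begins at $2t$ and its complement begins at $t+k+1$. So $t=k+1$ and $aD=I_k$.
\end{proof}

\subsection{Independent sets in link graphs}
For $R\subseteq\N$, let the \emph{link graph} $L_R[n]$ have vertex set $[n]$, with $x$ and $y$ adjacent if $|x-y|\in R$. If $A$ is sum-free and $R\subseteq A$, then $A\cap[n]$ is independent in $L_R[n]$.

The next lemma is a form of the graph container method of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sa}; the same argument is used in~\cite{BLST}. It is important that the bound does not depend on the graph.

\begin{lemma}\label{lem-container}
Let $G$ be a graph on $[n]$ and let $b\in\N$. There is a family of at most $(eb)^{n/b}$ sets $B\subseteq[n]$, each with $\Delta(G[B])<b$, such that every independent set of $G$ lies in one of them.
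\end{lemma}
\begin{proof}
For $Q\subseteq[n]$, put $V_Q:=[n]\setminus N(Q)$, and let $B_Q$ consist of the vertices of $V_Q$ with fewer than $b$ neighbours in $V_Q$. Take the sets $B_Q$ with $|Q|\le n/b$. There are at most $\sum_{i\le n/b}\binom ni\le(eb)^{n/b}$ of them.

Given an independent set $J$, start with $Q=\emptyset$. While some $v\in J$ has at least $b$ neighbours in $V_Q$, add $v$ to $Q$. Each step removes at least $b$ vertices from $V_Q$, and $J\subseteq V_Q$ throughout. So the process stops with $|Q|\le n/b$ and $J\subseteq B_Q$.
\end{proof}

Fix such a family for each graph $L_R[n]$ with $R\subseteq[\lfloor\sqrt n\rfloor]$, and let $\cF_{n,b}$ be the union of these families. Then $\cF_{n,b}$ is not random, and $|\cF_{n,b}|\le2^{\sqrt n}(eb)^{n/b}$.

\subsection{Properties of the random set}
\begin{lemma}\label{lem-typical}
Almost surely, $Y$ has the following properties.

(a) For every $\eps>0$ there is $b$ such that $|Y\cap B|\le|B|/2+\eps n$ for all sufficiently large $n$ and all $B\in\cF_{n,b}$.

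(b) $\sup_\theta\big|\sum_{x\le n}(1_Y(x)-\frac12)e(\theta x)\big|=o(n)$.

(c) For every periodic $C\subseteq\N$ and all disjoint finite $P,P'\subseteq\N\cup\{0\}$, the set of $x\in C$ with $x+P\subseteq Y$ and $(x+P')\cap Y=\emptyset$ has density $2^{-|P|-|P'|}d(C)$.
\end{lemma}
\begin{proof}
For (a), it suffices to consider rational $\eps$. Choose $b$ with $\ln(eb)/b<\eps^2$. By Hoeffding's inequality, a given $B$ fails with probability at most $e^{-2\eps^2n}$. So some $B\in\cF_{n,b}$ fails with probability at most $2^{\sqrt n}e^{-\eps^2n}$, and the Borel--Cantelli lemma applies.

For (b), rounding $\theta$ to a multiple of $n^{-2}$ changes the sum by $O(1)$. At each of these $n^2$ points, the sum exceeds $n^{2/3}$ in modulus with probability $e^{-\Omega(n^{1/3})}$, by Hoeffding's inequality. Again the Borel--Cantelli lemma applies.

For (c), split $C$ into residue classes to a modulus greater than every element of $P\cup P'$, and use the strong law of large numbers in each class. There are only countably many triples $(C,P,P')$.
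\end{proof}

The following simple observation is used in the proofs of both theorems.

\begin{lemma}\label{lem-inside}
Let $T\subseteq\N$ be sum-free and let $n\in\N$. Then $S\cap[n]\subseteq T$ if and only if every element of $(Y\cap[n])\setminus T$ is a sum of two elements of $Y\cap T$. In that case $S\cap[n]=Y\cap T\cap[n]$.
\end{lemma}
\begin{proof}
Suppose that $S$ and $Y\cap T$ agree below $x$. If $x\in T$, then $x\notin S+S$, so $x\in S$ if and only if $x\in Y$. If $x\notin T$, then $x\in S$ if and only if $x\in Y$ and $x$ is not a sum of two elements of $Y\cap T$. The lemma follows by induction.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}
Fix a set $Y$ satisfying (a)--(c) of Lemma~\ref{lem-typical}. We prove a statement about all of its sum-free subsets.

\begin{theorem}\label{thm-all}
Every sum-free set $A\subseteq Y$ with $\ud(A)>1/6$ is contained in $T_{a/q}$ for some $a/q\in\cQ$.
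\end{theorem}

This implies Theorem~\ref{thm-main}. Indeed, if $\ud(S)>1/6$, then $S\subseteq T_{a/q}$ for some $a/q\in\cQ$. Lemma~\ref{lem-inside} gives $S=Y\cap T_{a/q}$, and by (c) this set has density $(k+1)/(2q)$, where $q=3k+2$.

\subsection{A sum-free container}
\begin{lemma}\label{lem-global}
Let $A\subseteq Y$ be sum-free with $\delta:=\ud(A)>1/6$. There is a sum-free set $U\subseteq\N$ such that $A\setminus U$ is finite and $\ud(U)\ge2\delta$.
\end{lemma}
\begin{proof}
Choose $\eps>0$ with $2\delta-2\eps>1/3$, and take $b$ from (a). Choose $n_j\to\infty$ with $|A\cap[n_j]|/n_j\to\delta$, and put $R_j:=A\cap[\lfloor\sqrt{n_j}\rfloor]$. The set $A\cap[n_j]$ is independent in $L_{R_j}[n_j]$. So it lies in some $B_j\in\cF_{n_j,b}$ that induces a graph of maximum degree less than $b$ in $L_{R_j}[n_j]$. Counting the edges of this graph gives
\begin{equation}\label{eq-edges}
\sum_{s\in R_j}|B_j\cap(B_j+s)|\le bn_j/2.
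\end{equation}
Moreover, for large $j$, property (a) gives
\begin{equation}\label{eq-size}
|A\cap[n_j]|\le|Y\cap B_j|\le|B_j|/2+\eps n_j.
\end{equation}

Passing to a subsequence, we may assume that
$$r(x):=\lim_{j\to\infty}\frac{|B_j\cap(B_j+x)|}{n_j}\in[0,1]$$
exists for every $x\in\Z$. By (\ref{eq-size}), $r(0)\ge2\delta-2\eps>1/3$. Every finite subset of $A$ lies in $R_j$ for large $j$, so (\ref{eq-edges}) yields
\begin{equation}\label{eq-sum}
\sum_{s\in A}r(s)\le b/2.
\end{equation}
Define
$$\eta:=r(0)-1/3>0\qquad\text{and}\qquad U:=\{x\in\N:r(x)<\eta\}.$$
By (\ref{eq-sum}), all but finitely many $s\in A$ satisfy $r(s)\le\eta/2$. In particular, $A\setminus U$ is finite.

For $x,y\in\N$, the three sets $B_j$, $B_j+x$ and $B_j+x+y$ lie in $[n_j+x+y]$. Applying inclusion--exclusion and letting $j\to\infty$, we obtain
$$r(x)+r(y)+r(x+y)\ge3r(0)-1=3\eta.$$
Hence $U$ is sum-free. It remains to show that $U$ is large.

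\begin{cl}\label{cl-half}
If $g:[0,1]\to\mathbb R$ is continuous, then $\sum_{x\le n}(1_Y(x)-\frac12)g(r(x))=o(n)$.
\end{cl}
\begin{proof}
For every finitely supported complex sequence $(c_u)$,
$$\sum_{u,v}c_u\overline{c_v}\,r(u-v)=\lim_{j\to\infty}\frac1{n_j}\sum_{t\in\Z}\Big|\sum_uc_u1_{B_j}(t-u)\Big|^2\ge0.$$
By Herglotz's theorem, $r(x)=\int e(\theta x)\,d\nu(\theta)$ for a positive measure $\nu$ on $\mathbb R/\Z$ of mass $r(0)\le1$. For each integer $m\ge0$, the function $r^m$ is represented in the same way by the $m$-fold convolution of $\nu$, which also has mass at most $1$. So (b) proves the claim for $g(t)=t^m$. The general case follows by approximating $g$ uniformly by polynomials.
\end{proof}

Take a continuous $g:[0,1]\to[0,1]$ that equals $1$ on $[0,\eta/2]$ and $0$ on $[\eta,1]$. By Claim~\ref{cl-half},
$$|A\cap[n]|-O(1)\le\sum_{x\le n}1_Y(x)g(r(x))=\frac12\sum_{x\le n}g(r(x))+o(n)\le\frac12|U\cap[n]|+o(n).$$
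Thus $\ud(U)\ge2\delta$.
\end{proof}

\subsection{Exceptional elements}
We now show that the link graph of a single exceptional element brings the density down to at most $1/6$.

\begin{lemma}\label{lem-exception}
Let $a/q\in\cQ$ and $T:=T_{a/q}$. If $A\subseteq Y$ is sum-free and $A\not\subseteq T$, then $\ud(A\cap T)\le1/6$.
\end{lemma}
\begin{proof}
Write $q=3k+2$ and fix $s\in A\setminus T$. No two elements of $A$ differ by $s$. By (c), $Y\cap T$ has density $d(T)/2=(k+1)/(2q)$.

\smallskip
\noindent\textbf{Case 1:} $q\nmid s$.

The residue of $as$ lies in $\Z_q\setminus I_k=I_k+I_k=I_k-I_k$. So there is a residue class $C\subseteq T$ modulo $q$ with $C+s\subseteq T$. As $q\nmid s$, the pairs $\{x,x+s\}$ with $x\in C$ are disjoint. By (c), the $x\in C$ whose pair lies in $Y$ have density $1/(4q)$, and $A$ omits an element of each such pair. Hence
$$\ud(A\cap T)\le\frac{k+1}{2q}-\frac1{4q}=\frac{2k+1}{12k+8}<\frac16.$$

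\noindent\textbf{Case 2:} $q\mid s$.

Call $\{x+s,x+2s,\dots,x+\ell s\}$ a \emph{run of length $\ell$} if it lies in $Y$, $x\in T\setminus Y$ and $x+(\ell+1)s\notin Y$. Distinct runs are disjoint subsets of $Y\cap T$. By (c), the $x$ that give a run of length $\ell$ have density $2^{-\ell-2}d(T)$. A run is a path in the link graph of $\{s\}$, so $A$ omits at least $\lfloor\ell/2\rfloor$ of its elements. Counting the runs of length at most $M$ and letting $M\to\infty$, we get
$$\ud(A\cap T)\le d(T)\Big(\frac12-\sum_{\ell\ge1}\frac{\lfloor\ell/2\rfloor}{2^{\ell+2}}\Big)=d(T)\Big(\frac12-\frac16\Big)\le\frac16,$$
since $d(T)\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
By Lemmas~\ref{lem-global} and~\ref{lem-structure}, there is $a/q\in\cQ$ such that $A\setminus T_{a/q}$ is finite. Then $\ud(A\cap T_{a/q})=\ud(A)>1/6$, so $A\subseteq T_{a/q}$ by Lemma~\ref{lem-exception}.
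\end{proof}

\section{Proof of Theorem~\ref{thm-irr}}
For $a/q\in\cQ$, let $\cA_{a/q}$ be the event that $S\cap[q]\subseteq T_\alpha$ for some real $\alpha$ with $|\alpha-a/q|\le9/q^2$. We show that the probabilities of these events have a finite sum, by comparing them with the events $S\subseteq T_{a/q}$.

We use Harris's inequality~\cite{H}: if countably many events are increasing functions of a family of independent Bernoulli variables, then the probability of their intersection is at least the product of their probabilities. Correlation inequalities were already applied to this model by Cameron~\cite{C2}. The point here is that the comparison is uniform in $a$ and $q$.

\subsection{Comparison with periodic sets}
\begin{lemma}\label{lem-compare}
There is an absolute constant $K$ such that $\PP(\cA_{a/q})\le K\,\PP(S\subseteq T_{a/q})$ for every $a/q\in\cQ$.
\end{lemma}
\begin{proof}
Write $q=3k+2$ and $T:=T_{a/q}$. Let $\phi(x)\in\{0,\dots,q-1\}$ be the residue of $ax$ modulo $q$, so that $x\in T$ if and only if $k+1\le\phi(x)\le2k+1$. Define
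$$Z:=\Big\{z\in[q]:\big|\,\|az/q\|-\tfrac13\,\big|\le9z/q^2\Big\}.$$
If $|\alpha-a/q|\le9/q^2$, then $T_\alpha$ and $T$ agree on $[q]\setminus Z$. For $z\in Z$, the number $\phi(z)$ is within $9$ of $q/3$ or of $2q/3$, so $|Z|\le36$. Also $\big|\|az/q\|-\frac13\big|\ge1/(3q)$, so every $z\in Z$ satisfies $z\ge q/27$.

Put $W:=T\setminus Z$ and
$$X:=\{x\in\N\setminus(T\cup Z):x>q\ \text{ or }\ x\in Z+(T\cup Z)\}.$$
Let $\rho(x)$ count the ordered pairs of elements of $T$ with sum $x$, and put $\lambda:=\sqrt{3/4}$.

\begin{cl}\label{cl-reps}
The sum $\sum_{x\in X}\lambda^{\rho(x)}$ is bounded by an absolute constant.
\end{cl}
\begin{proof}
First consider $x\in X$ with $x>q$, and put $i:=\lfloor(x-1)/q\rfloor\ge1$. Since $x\notin T$, we have $ax\equiv\pm(k+1-j)\pmod q$ for some $j\in[k+1]$. This residue has $j$ ordered representations as a sum of two elements of $I_k$. Each residue class has at least $i$ members in $[x-1]$, so $\rho(x)\ge ij$. At most two values of $x$ give the same pair $(i,j)$. Hence these $x$ contribute at most $2\sum_{i,j\ge1}\lambda^{ij}$.

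The elements of $Z+Z$ contribute at most $36^2$. It remains to bound $\sum_{y\in T\cap[q]}\lambda^{\rho(z+y)}$ for a fixed $z\in Z$. Replacing $a$ by $q-a$ changes neither $T$ nor $Z$. So we may assume that $|\phi(z)-q/3|\le9$, that is, $k-8\le\phi(z)\le k+9$.

Partition $[q]$ into at most $27$ intervals, each containing at most $z$ integers. In one such interval, list the elements of $T$ as $y_1,y_2,\dots$ in increasing order of $\phi$. Fix $i$. The differences $\phi(y_i)-\phi(y_h)$ with $h<i$ are distinct elements of $[k]$. So at least $i-17$ values of $h$ satisfy
$$9\le\phi(y_i)-\phi(y_h)\le k-8.$$
For each of them, $k+1\le\phi(z)+\phi(y_i)-\phi(y_h)\le2k+1$. Moreover $z+y_i-y_h\ge1$, so $z+y_i-y_h\in T$. This gives the representation $z+y_i=y_h+(z+y_i-y_h)$. Hence $\rho(z+y_i)\ge i-17$, and the sum in question is at most $27\sum_{i\ge1}\lambda^{i-17}$.
\end{proof}

Let $\cE$ be the event that every element of $(Y\cap[q])\setminus(T\cup Z)$ is a sum of two elements of $(Y\cap W)\cup Z$. Lemma~\ref{lem-inside}, applied to $T_\alpha$, shows that $\cA_{a/q}\subseteq\cE$.

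For $x\in X$, let $\cG_x$ be the event that $x\notin Y$ or $x$ is a sum of two elements of $Y\cap W$. There are at least $\rho(x)/2-36$ unordered representations of $x$ as a sum of two elements of $W$. They are pairwise disjoint, and each lies in $Y$ with probability at least $1/4$. So $\cG_x$ fails with probability at most
$$\min\Big\{\frac12,\ \frac12\Big(\frac43\Big)^{36}\lambda^{\rho(x)}\Big\}.$$
Since $1-t\ge e^{-2t}$ for $0\le t\le1/2$, Claim~\ref{cl-reps} gives $\prod_{x\in X}\PP(\cG_x)\ge c$ for an absolute constant $c>0$.

Suppose that $\cE$ and all the events $\cG_x$ hold, and that $Y\cap Z=\emptyset$. Let $x\in Y\setminus T$, so that $x\notin Z$. If $x\in X$, then $x$ is a sum of two elements of $Y\cap W$ by $\cG_x$. Otherwise $x\le q$ and $x\notin Z+(T\cup Z)$, so $\cE$ gives the same conclusion. Thus $S\subseteq T$ by Lemma~\ref{lem-inside}.

The events $\cE$ and $\cG_x$ are increasing functions of the independent variables $1_Y(w)$ for $w\in W$ and $1-1_Y(v)$ for $v\notin T\cup Z$. In particular, they are independent of $Y\cap Z$. By Harris's inequality,
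$$\PP(S\subseteq T)\ge2^{-36}\,\PP(\cE)\prod_{x\in X}\PP(\cG_x)\ge2^{-36}c\,\PP(\cA_{a/q}).$$
This proves the lemma.
\end{proof}

\subsection{Rational approximations}
\begin{lemma}\label{lem-disjoint}
We have $\sum_{a/q\in\cQ}\PP(S\subseteq T_{a/q})\le2$.
\end{lemma}
\begin{proof}
Let $T$ and $T'$ be distinct periodic sum-free sets. If $S\subseteq T\cap T'$, then $Y\cap T=Y\cap T'$ by Lemma~\ref{lem-inside}. This has probability zero, since $T\triangle T'$ is infinite. So it suffices to show that at most two fractions in $\cQ$ give the same set.

The density $(q+1)/(3q)$ of $T_{a/q}$ determines $q=3k+2$. If $k=0$ there is only one fraction. If $k\ge1$, then $|I_k\cap(I_k+t)|=k$ holds precisely for $t=\pm1$. So the only units preserving $I_k$ are $\pm1$, and $a$ is determined up to sign modulo $q$.
\end{proof}

\begin{lemma}\label{lem-approx}
For every irrational $\alpha\in(0,1)$, infinitely many $a/q\in\cQ$ satisfy $|\alpha-a/q|\le9/q^2$.
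\end{lemma}
\begin{proof}
Let $a_1/q_1$ and $a_2/q_2$ be consecutive continued fraction convergents of $\alpha$, with $q_1<q_2$ large. Then $|a_1q_2-a_2q_1|=1$, and $|q_i\alpha-a_i|<1/q_2$ for $i=1,2$. If $3\nmid q_1$, take $v=1$ and $u\in\{0,1,2\}$. If $3\mid q_1$, then $3\nmid q_2$, and we take $u=1$ and $v\in\{1,2\}$. In either case the choice can be made so that $q:=uq_1+vq_2\equiv2\pmod3$.

Put $a:=ua_1+va_2$. Since $\gcd(u,v)=1$, the fraction $a/q$ is reduced. It lies between the two convergents, so $a/q\in\cQ$. Finally, $u+v\le3$ gives $q_2\le q\le3q_2$ and $|q\alpha-a|<3/q_2\le9/q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-irr}]
Lemmas~\ref{lem-compare} and~\ref{lem-disjoint} give $\sum_{a/q\in\cQ}\PP(\cA_{a/q})\le2K$. By the Borel--Cantelli lemma, almost surely only finitely many of the events $\cA_{a/q}$ occur. If $S\subseteq T_\alpha$ for an irrational $\alpha\in(0,1)$, then infinitely many of them occur, by Lemma~\ref{lem-approx}. So almost surely there is no such $\alpha$.

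It remains to exclude the countably many reduced fractions $a/q$ with $q\not\equiv2\pmod3$. Put $k:=\lfloor q/3\rfloor$. For $x\in T_{a/q}$, the residue of $ax$ lies between $k+1$ and $q-k-1$. A sum of two such numbers lies between $2k+2$ and $2q-2k-2<q+k$. So no $x$ with $ax\equiv k\pmod q$ belongs to $T_{a/q}$ or to $T_{a/q}+T_{a/q}$. Almost surely $Y$ contains such an $x$, and then $S\not\subseteq T_{a/q}$ by Lemma~\ref{lem-inside}.
\end{proof}

\end{document}
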